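\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]
\newtheorem*{notations}{Notations}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\gen}{\mathscr{L}_K}
\newcommand{\ou}{\mathscr{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\tr}{\intercal}
\newcommand{\Aemp}{A_{\mathrm{emp}}}
\newcommand{\remp}{\rho^*_{\mathrm{emp}}}

\title{Resilience from a Single Sample: How well can one do?}
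\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A multi-species birth-and-death process with population scale $K$ is observed during a time $T$. Chazottes, Collet, Mart\'{\i}nez and M\'el\'eard estimated the engineering resilience of the underlying dynamical system from such a sample, with an error $\cO(K^2/\sqrt T+1/\sqrt K)$ and probability $1-1/K$. We determine the best possible accuracy. If the vector field has smoothness $s\ge2$ and the dominant eigenvalues are simple, the minimax error at confidence level $1-\e^{-u}$ is of order
\[
\max\Big\{S^{-1/2},\ \big(SK^{1+d/2}\big)^{-\frac{s-1}{2s+d}},\ K^{-(s-1)}\Big\},\qquad S=T/u,
\]
where $d$ is the number of species. It is attained by a local regression on the jumps. A dominant Jordan block of size $m$ raises this rate to the power $1/m$. We also sharpen the bound for the original estimator. In particular, the time needed to reach the accuracy $1/\sqrt K$ with probability $1-1/K$ is of order $K\log K$, where $K^5$ was known to suffice.
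\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{Context and setting}

An ecosystem near a stable equilibrium forgets small perturbations at an exponential rate, called its engineering resilience. This rate belongs to a differential equation, whereas a field or laboratory record is one random path of population counts. Chazottes, Collet, Mart\'{\i}nez and M\'el\'eard \cite{ccmm} showed that the rate can be read off such a path. Our purpose is to find out how accurately this can be done.

The model is a Markov process $(N(t))_{t\ge0}$ on $\Z_+^d$ depending on a large parameter $K$. It jumps from $n$ to $n+e_j$ at rate $KB_j(n/K)$ and to $n-e_j$ at rate $KD_j(n/K)$, where $(e_j)$ is the canonical basis. On bounded time intervals, $N/K$ follows the flow of $X=B-D$ \cite[Chapter 11]{EK}. This vector field has a stable fixed point $x^*$. Writing $\alpha(A)$ for the largest real part of an eigenvalue of a matrix $A$, the resilience is
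\[
\rho^*=-\alpha(M^*),\qquad M^*=DX(x^*).
\]
The population may be bound to die out, but it first spends an exponentially long time near $Kx^*$. Under suitable global assumptions its law is then close to a quasi-stationary distribution \cite{ccm}.

The estimator of \cite{ccmm} is built from the empirical mean $S^\mu=\frac1T\int_0^TN(t)\dd t$ and the empirical covariances
\[
S^C(\tau)=\frac1{T-\tau}\int_0^{T-\tau}\big(N(t+\tau)-S^\mu\big)\big(N(t)-S^\mu\big)^\tr\dd t .
\]
For a lag $\tau>0$ one sets
\[
\Aemp=S^C(\tau)\,S^C(0)^{-1},\qquad \remp=-\tau^{-1}\log\operatorname{spr}(\Aemp),
\]
where $\operatorname{spr}$ is the spectral radius. Equivalently, $\remp=-\alpha(M)$ for any $M$ with $\e^{\tau M}=\Aemp$. The main theorem of \cite{ccmm} (Theorem 5.7 there) concerns $\tau$ of order one, an initial state of order $K$, and $T$ below an exponential in $K$. It states that, with probability at least $1-1/K$,
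\begin{equation}\label{old}
|\remp-\rho^*|\le C\Big(\frac{K^2}{\sqrt T}+\frac1{\sqrt K}\Big).
\end{equation}
This bound is informative only for $T$ beyond $K^4$, and it stops improving at $T=K^5$.

More has since been learned about these processes. Prodhomme \cite{prodhomme} coupled the fluctuations $(N-Kx^*)/\sqrt K$ with a Gaussian process, up to an error of order $\log K/\sqrt K$ over polynomial times. Estimates transferred from the Gaussian process through this coupling inherit that error. Barbour, Brightwell and Luczak \cite{bbl} proved cutoff and concentration of the quasi-equilibrium. On the statistical side, \cite{bhm} treats parametric branching models with a fixed carrying capacity, conditioned on survival, and \cite{xcs} estimates a linearization from many trajectories with chosen starting points. We know of no earlier improvement of \eqref{old}, and of no lower bound for this problem.

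\subsection{Main results}

We work under the assumptions of Subsection \ref{hypo}, which are weaker than those of \cite{ccmm}. They involve the smoothness $s\ge2$ of $X$ near $x^*$. The setting of \cite{ccmm} corresponds to $s=2$.

\begin{notations}
We fix a compact subset $\cC$ of the basin of attraction of $x^*$. The Euclidean norm is $|\cdot|$ and the operator norm is $\|\cdot\|$. For an initial state $n$ we put
\[
\Delta_n=|n-Kx^*|^2/K ,
\]
which is $\cO(K)$ when $n/K\in\cC$. The eigenvalues of $M^*$ with real part $-\rho^*$ are called dominant, and $m$ is the largest size of a Jordan block attached to them. Thus $m=1$ if $M^*$ is diagonalizable. The letters $c,C$ denote positive constants which may change from line to line. They may depend on the model and on $\cC$, but never on $K,T,n$ or the confidence parameter $u$.
\end{notations}

Our first result concerns the estimator of \cite{ccmm}.

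\begin{theorem}\label{thm-emp}
Let $\tau$ range in a compact subset of $(0,\infty)$. There exist $c,C>0$ such that the following holds for $K$ large enough. If $n/K\in\cC$, $1\le u\le cK$ and $C(u+\Delta_n)\le T\le\e^{cK}$, then with $\PP_n$-probability at least $1-\e^{-u}$,
\[
\big\|\Aemp-\e^{\tau M^*}\big\|+|\remp-\rho^*|^m\le C\Big(\sqrt{\frac uT}+\frac{\Delta_n}T+K^{-\frac{(s\wedge3)-1}2}\Big).
\]
\end{theorem}

To compare with \eqref{old}, take $m=1$ and $u=\log K$. The term $K^2/\sqrt T$ is replaced by $\sqrt{\log K/T}+K/T$, so $T\ge K^{3/2}$ gives the accuracy $1/\sqrt K$. If an initial stretch of the sample of length $C\log K$ is discarded, the term $\Delta_n/T$ disappears, by \eqref{point} below and the Markov property. Then $T\ge K\log K$ is enough. For $s\ge3$ the term $1/\sqrt K$ also improves, to $1/K$.

The integer $m$ is absent from \eqref{old}. The proof in \cite{ccmm} bounds $\|\Aemp-\e^{\tau M^*}\|$ and then passes to eigenvalues, a step which loses nothing only when $m=1$. The example of Subsection \ref{example} shows that the exponent is needed.

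Theorem \ref{thm-emp} leaves a bias which another estimator can reduce. Let $S_{\max}=K^{2s-1+d/2}$ and define the continuous nonincreasing function of $S$
\begin{equation}\label{rate}
R_s(K,S)=
\begin{cases}
S^{-1/2}&\text{if }1\le S\le K^{s-1},\\[2pt]
\big(SK^{1+d/2}\big)^{-\frac{s-1}{2s+d}}&\text{if }K^{s-1}\le S\le S_{\max},\\[2pt]
K^{-(s-1)}&\text{if }S\ge S_{\max}.
\end{cases}
\end{equation}
In Subsection \ref{regression} we define a matrix $\widehat M$ in terms of $(N(t),t\le T)$ and of the numbers $s,K,T,u$. We put $\widehat\rho=-\alpha(\widehat M)$.

Optimality refers to a neighborhood of the model. Let $U$ be the small neighborhood of $x^*$ fixed in Subsection \ref{hypo}. Let $\cN(\delta_0)$ be the set of maps $g:\R^d\to\R^d$ supported in $U$ with $\|g\|_{C^s}\le\delta_0$. For $\delta_0$ small, the model with rates $(B+g,D)$ has a unique fixed point $x^*_g$ in $U$. We write $M^*_g$, $\rho^*_g$ and $\PP^g_n$ for its Jacobian, its resilience and its law.

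\begin{theorem}\label{thm-upper}
There exist $c,C>0$ such that the following holds for $K$ large enough. If $n/K\in\cC$, $1\le u\le cK$ and $T\ge C\big(u+\log(1+\Delta_n)\big)$, then with $\PP_n$-probability at least $1-\e^{-u}$,
\[
\big\|\widehat M-M^*\big\|+|\widehat\rho-\rho^*|^m\le C\,R_s(K,T/u).
\]
For $\delta_0$ small, the same statement for $(\PP_n^g,M_g^*,\rho_g^*)$ holds, with the same $m$ and the same constants, for all $g\in\cN(\delta_0)$ such that $\|M^*_g-M^*\|\le R_s(K,T/u)$. If the dominant eigenvalues of $M^*$ are algebraically simple, it holds for all $g\in\cN(\delta_0)$.
\end{theorem}

No estimator does better, in any of the three regimes.

\begin{theorem}\label{thm-lower}
For every small $\delta_0>0$ there exists $c>0$ with the following property. Let $K$ be large enough, let $T\ge u\ge2$, and put $R=R_s(K,T/u)$. There is $g\in\cN(\delta_0)$ with $\|M^*_g-M^*\|\le R$ such that, for every $n$ with $\Delta_n\wedge K\le T$ and every measurable function $\widetilde\rho$ of $(N(t),t\le T)$,
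\[
\max\Big\{\PP_n\big(|\widetilde\rho-\rho^*|^m\ge cR\big),\ \PP^g_n\big(|\widetilde\rho-\rho^*_g|^m\ge cR\big)\Big\}>\e^{-u}.
\]
\end{theorem}

The three regimes have a simple meaning. In the first one, all the fluctuations, of size $\sqrt K$, are useful, and the error does not depend on $K$. In the second one, the nonlinearity of $X$ is visible at that scale, and one should keep only the visits to a smaller window around $Kx^*$. In the third one, the window has shrunk to a few lattice sites. The law of the process depends only on the rates at the points $n/K$, so longer observation cannot help. This is why Theorem \ref{thm-upper} needs no upper bound on $T$.

For instance, let $s=2$, $m=1$ and $u=\log K$. The accuracy $1/\sqrt K$ requires a time of exact order $K\log K$. The best attainable accuracy is $1/K$, and it requires a time of exact order $K^{3+d/2}\log K$.

\begin{remark}
The rates are sharp up to constants, which we do not optimize. Theorem \ref{thm-lower} covers all $T\ge u$ when the process starts at the lattice point nearest to $Kx^*$, and all initial states when $T\ge K$. It says nothing about short samples started far from equilibrium, where the transient carries information of its own.
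\end{remark}

\subsection{A local regression approach}\label{regression}

We fit a polynomial to the drift near the empirical mean, find its zero, and differentiate there. Let $p=\lceil s\rceil-1$ and let $\phi(z)$ be the column vector of the monomials of degree at most $p$ in $z\in\R^d$. Given an integer $H\ge p$, put
\[
\widehat n=\Big\lfloor\frac3T\int_{T/3}^{2T/3}N(t)\dd t\Big\rfloor,\qquad z_t=\frac{N(t)-\widehat n}H,\qquad \phi_t=\phi(z_t)\,\un_{\{z_t\in[-1,1]^d\}},
\]
\[
\Gamma=\int_{2T/3}^T\phi_t\phi_t^\tr\dd t,\qquad \Psi=\sum_{2T/3<t\le T}(z_t-z_{t-})\,\phi_{t-}^\tr,\qquad \widehat P(z)=\Psi\,\Gamma^{-1}\phi(z).
\]
Let $\widehat z$ be the zero of $\widehat P$ in $\R^d$ closest to the origin, and set
\[
\widehat M(T,H)=D\widehat P(\widehat z).
\]
If $\Gamma$ is singular, or if $\widehat z$ is not uniquely defined, set $\widehat M(T,H)=0$. The estimator in Theorem \ref{thm-upper} is $\widehat M=\widehat M(uS,H)$, where
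\begin{equation}\label{tuning}
S=\frac Tu\wedge S_{\max},\qquad \eta_0=1\wedge\Big(\frac{K^{s-1}}S\Big)^{\frac1{2s+d}},\qquad H=p\vee\big\lceil\eta_0\sqrt K\,\big\rceil .
\end{equation}
A direct computation gives, for $1\le S\le S_{\max}$,
\begin{equation}\label{balance}
K^{-1/2}\le\eta_0\le1,\qquad R_s(K,S)=\big(S\eta_0^{d+2}\big)^{-1/2}\ge\big(\eta_0/\sqrt K\big)^{s-1},
\end{equation}
and the last inequality is an equality when $S\ge K^{s-1}$.

Local polynomial regression is classical, and $(s-1)/(2s+d)$ is Stone's exponent for a first derivative \cite{stone}. For its use on the drift of a diffusion, see \cite{spokoiny}. Here the design is generated by a non-reversible process, and it has to be controlled at all scales between $1$ and $\sqrt K$, around a point which is itself unknown.

\begin{remark}
Suppose that $X$ is a polynomial of degree at most $p$ near $x^*$, as in Lotka--Volterra models with $p=2$. Proposition \ref{prop-reg} then shows that $\widehat M(T,\lceil\sqrt K\rceil)$ has error $\cO(\sqrt{u/T})$ up to $T=\e^{cK}$, with no bias term.
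\end{remark}

\subsection{Standing assumptions}\label{hypo}

\begin{enumerate}[label=\textbf{A.\arabic*}]
\item\label{A1} The maps $B,D:\R_+^d\to\R_+^d$ are locally Lipschitz, $D_j(x)=0$ when $x_j=0$, and $\sum_jX_j(x)\le C(1+|x|)$.
\item\label{A2} There is $x^*\in(0,\infty)^d$ with $b_j:=B_j(x^*)=D_j(x^*)>0$ for all $j$.
\item\label{A3} For some real $s\ge2$, $X$ is of class $C^s$ near $x^*$, and $\alpha(M^*)<0$.
\end{enumerate}
Class $C^s$ means that the derivatives of order $p=\lceil s\rceil-1$ are H\"older continuous with exponent $s-p\in(0,1]$, and $\|\cdot\|_{C^s}$ is the corresponding norm. Assumption \ref{A1} keeps the process in $\Z_+^d$ and prevents explosion. The processes of \cite{ccmm} satisfy these assumptions with $s=2$. Their fixed point is globally attracting, so initial states of order $K$ are covered by a suitable $\cC$.

Let $Q$ be the positive definite solution of ${M^*}^\tr Q+QM^*=-3\,\mathrm{Id}$. Put $|z|_Q^2=\langle z,Qz\rangle$, $U_a=\{x:|x-x^*|_Q\le ar_0\}$ and $U=U_1$. We take $r_0>0$ so small that $U_2\subset(0,\infty)^d$, that $X$ is $C^s$ on $U_2$, and that for $x\in U_2$ and $z\in\R^d$,
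\begin{equation}\label{mono}
B_j(x)\wedge D_j(x)\ge b_j/2,\qquad 2\langle Qz,DX(x)z\rangle\le-2|z|^2 .
\end{equation}
Integration along a segment gives, with room to spare,
\begin{equation}\label{drift}
2\langle Q(x-x^*),X(x)\rangle\le-|x-x^*|^2,\qquad x\in U_2 .
\end{equation}
Hence $U_2$ lies in the basin of attraction, and we may assume that $\cC\supset U_2$.

\subsection{An example}\label{example}

Suppose that $X(x^*+z)=M^*z+z_1^3\,e_d$ for small $z$, where $M^*e_1=-e_1$ and $M^*e_i=-e_i+e_{i-1}$ for $i\ge2$. Then $\rho^*=1$ and $m=d$. The matrix $M^*+{M^*}^\tr$ is negative definite, as it is under the assumptions of \cite{ccmm}. Take $T=K^5$. We prove in Subsection \ref{proof-example} that, with probability at least $1-1/K$,
\begin{equation}\label{ex}
\rho^*-\remp=\Big(\frac{3\Sigma_{11}}K\Big)^{1/d}\big(1+\cO(K^{-1/2})\big),
\end{equation}
where $\Sigma$ is the positive definite matrix defined in \eqref{lyap}. So the term $1/K$ and the exponent $m$ in Theorem \ref{thm-emp} are both attained, even for a vector field which is polynomial near $x^*$. For $d\ge3$ the error is much larger than $1/\sqrt K$.

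\subsection{Organization of the paper}

Section \ref{sec-moments} bounds exponential moments of the fluctuations. Section \ref{sec-averages} controls time averages, first of polynomials and then of indicators of small sets. Theorems \ref{thm-emp}, \ref{thm-upper} and \ref{thm-lower} are proved in Sections \ref{sec-corr}, \ref{sec-reg} and \ref{sec-lower}. Appendix \ref{app} contains the facts we need on perturbed eigenvalues.

\section{Time evolution of exponential moments}\label{sec-moments}

\subsection{Generator and martingales}

Throughout, $K$ is large. Put $x_t=N(t)/K$, $y(n)=(n-Kx^*)/\sqrt K$ and $Y_t=y(N(t))$, so that $|Y_0|^2=\Delta_n$. When $x$ and $y$ occur in the same formula, $x=x^*+y/\sqrt K$. The index $\xi$ runs over the jumps $\pm e_1,\dots,\pm e_d$. We write $\lambda_{e_j}=B_j$, $\lambda_{-e_j}=D_j$ and $b_{\pm e_j}=b_j$. The generator of $Y$ is
\[
\gen f(y)=K\sum_\xi\lambda_\xi(x)\nabla_\xi f(y),\qquad \nabla_\xi f(y)=f\big(y+\xi/\sqrt K\big)-f(y).
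\]
Let $J_\xi(t)$ count the jumps equal to $\xi$ up to time $t$, and let $\widetilde J_\xi(t)=J_\xi(t)-K\int_0^t\lambda_\xi(x_r)\dd r$. For real predictable $\Theta_\xi$, the local martingale $Z=\sum_\xi\int\Theta_\xi\dd\widetilde J_\xi$ has bracket $\langle Z\rangle_t=K\sum_\xi\int_0^t\Theta_\xi(r)^2\lambda_\xi(x_r)\dd r$. If $|\Theta_\xi|\le a$, Bernstein's inequality for martingales \cite[Lemma 2.1]{vdg} gives, for $u,v>0$,
\begin{equation}\label{bern}
\PP_n\big(\exists t:\ |Z_t|\ge\sqrt{2vu}+2au,\ \langle Z\rangle_t\le v\big)\le2\e^{-u}.
\end{equation}
We apply it entry by entry to vectors and matrices.

We say that a property holds \emph{with high probability} (whp) if its $\PP_n$-probability is at least $1-C\e^{-u}$ whenever
\[
n/K\in\cC,\qquad 1\le u\le c_0K,\qquad T\le\e^{c_0K}.
\]
The small constant $c_0$ is fixed in Proposition \ref{prop-mom}. Replacing $u$ by $u+\log C$ turns such a statement into one with probability $1-\e^{-u}$, at the cost of changing the other constants.

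\subsection{Moment estimates along the path}

For real $q\ge2$ let
\[
w(y)=\big(1+|y|_Q^2\big)^{1/2},\qquad \Phi_q=K\big(w/\sqrt K\big)^q .
\]
When $x$ stays in a bounded set we have $w\le C\sqrt K$, hence $\Phi_q\le C\Phi_{q'}$ for $q\ge q'$. Lyapunov functions built on a quadratic form are used for these processes in \cite{ccm,bbl}. The normalization above keeps the jumps of $\Phi_q$ bounded for every $q$.

\begin{lemma}\label{lem-lyap}
For each $q\ge2$ there are $\theta_q,c,C>0$ such that, for $0<\theta\le\theta_q$ and $x\in U$,
\[
\gen\Phi_q\le-c\,\Phi_q+CK^{1-q/2},\qquad \gen\e^{\theta\Phi_q}\le\theta\big(-c\,\Phi_q+CK^{1-q/2}\big)\e^{\theta\Phi_q}.
\]
\end{lemma}

\begin{proof}
Taylor's formula and \eqref{drift} give
\[
\gen w^q\le q\,w^{q-2}\sqrt K\,\langle Qy,X(x)\rangle+Cw^{q-2}\le w^{q-2}\big(C-|y|^2\big)\le-cw^q+C,
\]
which is the first bound. Next, $|\nabla_\xi\Phi_q|\le C(w/\sqrt K)^{q-1}\le C$. Since $2q-2\ge q$, we also have $K|\nabla_\xi\Phi_q|^2\le C\Phi_q$. Therefore, for $\theta\le1$,
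\[
\e^{-\theta\Phi_q}\gen\e^{\theta\Phi_q}\le\theta\gen\Phi_q+C\theta^2\Phi_q .
\]
The second bound follows for small $\theta$, after halving $c$.
\end{proof}

\begin{proposition}\label{prop-mom}
There exist $c_0>0$, a time $t_1$ and a compact set $\cC'\subset\R^d_+$ with the following property. Fix $q\ge2$ and let $0\le a\le b\le T$. Then whp, $x_t\in\cC'$ for $t\le T$, $x_t\in U$ for $t_1\le t\le T$, and
\begin{align}
w(Y_a)^2&\le C\big(u+\Delta_n\e^{-ca}\big),\label{point}\\
\int_a^b\Phi_q(Y_t)\dd t&\le C\big((b-a)K^{1-q/2}+u+\Delta_n\big).\label{integral}
\end{align}
The constants do not depend on $a$ and $b$.
\end{proposition}

\begin{proof}
Suppose first that $x_0\in U_{1/2}$. Let $\sigma$ be the exit time of $x_t$ from $U$, and let $\theta=\theta_2$. By Lemma \ref{lem-lyap}, $\gen\e^{\theta w^2}\le C$ on $U$. Dynkin's formula gives
\[
\PP_n(\sigma\le T)\le\e^{-\theta Kr_0^2}\big(\e^{\theta Kr_0^2/4}+CT\big)\le C\e^{-u},
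\]
provided that $c_0\le\theta r_0^2/4$.

Take $c,C$ from Lemma \ref{lem-lyap} and put $\theta(t)=\theta\e^{-c(a-t)}$. The process $\exp\big(\theta(t)w(Y_t)^2-C\int_0^t\theta(r)\dd r\big)$, stopped at $\sigma\wedge a$, is a supermartingale. Hence
\[
\E_n\big[\e^{\theta w(Y_a)^2};\,\sigma>a\big]\le C\exp\big(\theta\e^{-ca}w(Y_0)^2\big),
\]
and \eqref{point} follows from Markov's inequality. Likewise, on $\{\sigma>a\}$, the process
\[
\exp\Big(\theta_q\Big[\Phi_q(Y_t)-\Phi_q(Y_a)+\int_a^t\big(c\,\Phi_q(Y_r)-CK^{1-q/2}\big)\dd r\Big]\Big),\qquad t\ge a,
\]
stopped at $\sigma$, is a supermartingale starting from $1$. So whp the expression in square brackets is at most $u/\theta_q$ at time $b$. As $\Phi_q(Y_a)\le Cw(Y_a)^2$, this proves \eqref{integral}.

Now let $x_0\in\cC\setminus U_{1/2}$, so that $\Delta_n\ge cK$. The interior of $U_{1/4}$ is forward invariant under the flow of $X$. By compactness, the flow maps $\cC$ into it at some time $t_1$. Let $\cC'$ be the set of points of $\R_+^d$ within distance $1$ of the trajectories issued from $\cC$, up to time $t_1$. Until $x_t$ leaves $\cC'$, the martingale $x_t-x_0-\int_0^tX(x_r)\dd r$ has jumps of size $1/K$ and bracket at most $Ct/K$. By \eqref{bern} and Gronwall's lemma, with probability at least $1-C\e^{-cK}$, the path stays in $\cC'$ up to time $t_1$ and $x_{t_1}\in U_{1/2}$. On this event, $w(Y_t)^2+\Phi_q(Y_t)\le CK\le C\Delta_n$ for $t\le t_1$. We decrease $c_0$ if necessary and apply the first case from time $t_1$.
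\end{proof}

In Subsection \ref{sec-poly} and Section \ref{sec-corr}, pointwise bounds are meant for $x\in\cC'$, and \eqref{bern} is applied to martingales stopped when $x_t$ leaves $\cC'$. Whp this stopping has no effect before time $T$.

\section{Controlling time averages}\label{sec-averages}

\subsection{Polynomial observables}\label{sec-poly}

In this subsection $T\ge u+\Delta_n$, and we put
\begin{equation}\label{eps}
\varepsilon=\sqrt{\frac uT}+\frac{\Delta_n}T .
\end{equation}
By Proposition \ref{prop-mom}, for fixed $q\ge2$ we have whp
\begin{equation}\label{basic}
w(Y_0)^2+w(Y_T)^2\le CT\varepsilon,\qquad \frac1T\int_0^T\Phi_q(Y_t)\dd t\le C\big(K^{1-q/2}+\varepsilon\big).
\end{equation}
In particular $\int_0^Tw(Y_t)^2\dd t\le CT$. We begin with the mean $\overline Y=\frac1T\int_0^TY_t\dd t$.

\begin{lemma}\label{lem-mean}
Suppose that $X(x^*+z)=M^*z+\cO(|z|^k)$ with $k\ge2$, which is always true for $k=2$. Then whp $|\overline Y|\le C\big(\varepsilon+K^{-(k-1)/2}\big)$.
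\end{lemma}

\begin{proof}
We have $Y_T-Y_0=\int_0^T\sqrt KX(x_t)\dd t+Z_T$, where the martingale $Z$ has jumps at most $1$ and bracket at most $CT$. By \eqref{bern}, $|Z_T|\le C\sqrt{uT}$ whp. Moreover $|\sqrt KX(x)-M^*y|\le CK^{-1/2}\Phi_k(y)$. Now \eqref{basic} bounds $M^*\overline Y$, and $M^*$ is invertible.
\end{proof}

The limit of $\gen$ is the Ornstein--Uhlenbeck generator
\[
\ou f=\langle M^*y,\nabla f\rangle+\sum_jb_j\,\partial_j^2f .
\]
Its invariant law $\gamma$ is the centered Gaussian whose covariance $\Sigma$ solves
\begin{equation}\label{lyap}
M^*\Sigma+\Sigma{M^*}^\tr+2\operatorname{diag}(b_1,\dots,b_d)=0 .
\end{equation}
The semigroup $\e^{t\ou}$ preserves the polynomials of degree at most $q$, and on that space $\e^{t\ou}P\to\gamma(P)$ exponentially fast. For such a polynomial,
\begin{equation}\label{gen-error}
|\gen P-\ou P|\le CK^{-1/2}w^{q+1}.
\end{equation}
This follows from Taylor's formula at order three, together with $|\sqrt KX(x)-M^*y|\le C|y|^2/\sqrt K$ and $|\lambda_\xi(x)-b_\xi|\le C|y|/\sqrt K$.

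\begin{lemma}\label{lem-poly}
Let $q\ge2$ be an integer and let $P$ range in a bounded set of polynomials of degree at most $q$. For each such $P$, whp
\[
K^{1-q/2}\,\Big|\frac1T\int_0^TP(Y_t)\dd t-\gamma(P)\Big|\le C\big(\varepsilon+K^{(1-q)/2}\big).
\]
\end{lemma}

\begin{proof}
The polynomial $f=-K^{1-q/2}\int_0^\infty(\e^{t\ou}P-\gamma(P))\dd t$ solves the Poisson equation $\ou f=K^{1-q/2}(P-\gamma(P))$. It satisfies
\[
|f|\le Cw^2,\qquad |\nabla_\xi f|\le Cw/\sqrt K\le C,\qquad |\gen f-\ou f|\le C\Phi_{q+1}.
\]
Write $f(Y_T)-f(Y_0)=\int_0^T\gen f(Y_t)\dd t+Z_T$. The martingale $Z$ has bounded jumps, and whp $\langle Z\rangle_T\le C\int_0^Tw(Y_t)^2\dd t\le CT$. So $|Z_T|\le C\sqrt{uT}$ whp, and \eqref{basic} concludes the proof.
\end{proof}

\subsection{Time spent in small sets}

We now show that $Y$ spends a fraction of order $\eta^d$ of its time in a ball of radius $\eta$ around the origin, down to the lattice scale $\eta=K^{-1/2}$. Let
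\[
I_\eta(T)=\int_0^T\un_{\{|Y_t|\le\eta\}}\dd t .
\]
The upper bound needs no restriction on the initial state or on the time.

\begin{lemma}\label{lem-occ-up}
For all $n\in\Z_+^d$, $T>0$, $\eta\ge K^{-1/2}$ and $u\ge1$,
\[
\E_n[I_\eta(T)]\le C(1+T\eta^d),\qquad \PP_n\big(I_\eta(T)\ge C(u+T\eta^d)\big)\le\e^{-u}.
\]
\end{lemma}

\begin{proof}
It suffices to prove the first bound for $A_0K^{-1/2}\le\eta\le\eta_1$, where $A_0$ is a large constant and $\eta_1$ a small one. Smaller $\eta$ follow by monotonicity, and for larger $\eta$ the bound is trivial.

We use a regularized Green function. Let $v(y)=\eta^2+\sum_jy_j^2/b_j$ and $f=\psi(v)$, where
\[
\psi'(v)=\chi_0(v)\big(v^{-d/2}+v^{(1-d)/2}\big).
\]
Here $\chi_0$ is smooth, with values in $[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. The oscillation of $f$ is at most $C\eta^{-d}$, and $\|D^if\|\le Cv^{1-(d+i)/2}$ for $1\le i\le4$. For $v\le1$,
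\[
\sum_jb_j\partial_j^2f=2d\,\psi'(v)+4(v-\eta^2)\psi''(v)\ge2d\,\eta^2v^{-1-d/2}+2v^{(1-d)/2}.
\]
Since $\eta\ge K^{-1/2}$, the function $v$ varies by a bounded factor along a jump. Let $v\le3$. Replacing $\lambda_\xi(x)$ by $b_\xi$ in $\gen f$ costs at most $C|y|\,v^{(1-d)/2}\le Cv^{1-d/2}$. What remains is a sum of symmetric second differences, so
\[
\Big|\gen f-\sum_jb_j\partial_j^2f\Big|\le Cv^{1-d/2}+CK^{-1}v^{-1-d/2}.
\]
Thus, for $A_0$ large and some small constant $v_0$, we have $\gen f\ge\eta^2v^{-1-d/2}$ when $v\le v_0$. Also $|\gen f|\le C$ when $v_0\le v\le3$, and $\gen f=0$ when $v>3$. For $\eta_1$ small it follows that, on the whole state space,
\[
\gen f\ge c\,\eta^{-d}\un_{\{|y|\le\eta\}}-C .
\]
Dynkin's formula gives the first bound.

For the second bound we use Khas'minskii's argument \cite{khas}. We have just shown that $\sup_n\E_n[I_\eta(\eta^{-d})]\le C_1$ for a constant $C_1$. The Markov property gives $\E_n[I_\eta(\eta^{-d})^i]\le i!\,C_1^i$ for all $i$, whence $\E_n[\exp(I_\eta(\eta^{-d})/(2C_1))]\le2$. Cutting $[0,T]$ into intervals of length $\eta^{-d}$, we get $\E_n[\exp(I_\eta(T)/(2C_1))]\le2^{1+T\eta^d}$. Markov's inequality finishes the proof.
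\end{proof}

The lower bound rests on a comparison with a symmetric random walk. This idea is used for a similar minorization in \cite[Section 5]{ccm}. We give a proof under our local assumptions.

\begin{lemma}\label{lem-kernel}
For each $A>0$ there is $c_A>0$ such that, for $K$ large, $\PP_n(N(t)=n')\ge c_AK^{-d/2}$ whenever $|y(n)|\le A$, $|y(n')|\le A$ and $1\le t\le2$.
\end{lemma}

\begin{proof}
Constants may depend on $A$. Let $\mathbb Q_n$ be the law of the walk on $\Z^d$ which starts at $n$ and jumps by $\xi$ at rate $Kb_\xi$. Its transition function $p_t$ is symmetric. By the local central limit theorem, $p_t(n,n')\ge cK^{-d/2}$ and $\sup p_{t/2}\le CK^{-d/2}$.

Let $\mathbf P$ be the law $\mathbb Q_n$ conditioned on $N(t)=n'$. Under $\mathbf P$, the first half of the path has density $p_{t/2}(N(t/2),n')/p_t(n,n')\le C$ with respect to $\mathbb Q_n$. By symmetry, the time reversal of the second half has density at most $C$ with respect to $\mathbb Q_{n'}$. Doob's inequality then provides a constant $A'$ such that the event $\Omega=\{\sup_{r\le t}|Y_r|\le A'\}$ satisfies $\mathbf P(\Omega)\ge1/2$.

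Put $\pi_\xi(i)=\lambda_\xi(i/K)/b_\xi$. On $\Omega$, the density of $\PP_n$ with respect to $\mathbb Q_n$ up to time $t$ is $\e^\ell$, where
\[
\ell=\sum_\xi\Big(\int_0^t\log\pi_\xi(N(r-))\dd J_\xi(r)-Kb_\xi\int_0^t\big(\pi_\xi(N(r))-1\big)\dd r\Big).
\]
For $|y(i)|\le A'$ we have $\pi_\xi(i)=1+\cO(K^{-1/2})$ and $\pi_\xi(i-\xi)=\pi_\xi(i)+\cO(K^{-1})$. Split $\ell=\ell_1+\ell_2$ at time $t/2$. Under $\mathbb Q_n$, and until the walk leaves $\{|y|\le A'\}$, the term $\ell_1$ is the sum of a martingale with bracket $\cO(1)$ and of a drift whose rate at site $i$ is
\[
K\sum_\xi b_\xi\big(\log\pi_\xi(i)-\pi_\xi(i)+1\big)=\cO(1).
\]
A jump of the reversed path from $i$ to $i-\xi$ contributes $\log\pi_\xi(i-\xi)$ to $\ell_2$. So under $\mathbb Q_{n'}$ the term $\ell_2$ has the same structure, with drift rate
\[
K\sum_\xi b_\xi\big(\log\pi_\xi(i-\xi)-\pi_\xi(i)+1\big)=\cO(1).
\]
The two density bounds now give $\mathbf E[|\ell|;\Omega]\le C$. By Jensen's inequality,
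\[
\PP_n(N(t)=n')\ge p_t(n,n')\,\mathbf E[\e^\ell;\Omega]\ge\tfrac12\,\e^{-2C}p_t(n,n').\qedhere
\]
\end{proof}

\begin{lemma}\label{lem-occ-low}
Fix $A>0$. Let $W$ be a set of sites contained in $\{i:|y(i)|\le A\}$, and let $\mu=K^{-d/2}\operatorname{Card}W$. If $n/K\in\cC$, $1\le u\le c_0K$ and $8\vee(u+\Delta_n)\le T\le\e^{c_0K}$, then
\[
\PP_n\Big(\int_0^T\un_W(N(t))\dd t<c\mu T\Big)\le C\e^{-u}+\e^{-c\mu T},
\]
where $c$ depends on $A$.
\end{lemma}

\begin{proof}
Whp $\int_0^T|Y_t|^2\dd t\le CT$. After enlarging $A$, this implies $I_A(T)\ge T/2$. Let $\sigma_1$ be the first time at which $|Y_t|\le A$, and let $\sigma_{i+1}$ be the first such time $t\ge\sigma_i+2$. The intervals $[\sigma_i,\sigma_i+2)$ cover $\{t:|Y_t|\le A\}$. So $I_A(T)\ge T/2$ implies that at least $T/4-1\ge T/8$ of the $\sigma_i$ lie in $[0,T-2]$. With $L=\lceil T/8\rceil$, we thus have $\sigma_L\le T-2$ whp.

Put $\zeta_i=\int_{\sigma_i+1}^{\sigma_i+2}\un_W(N(t))\dd t\in[0,1]$. We have $\e^{-\zeta_i}\le1-\zeta_i/2$. By Lemma \ref{lem-kernel}, $\E_n[\e^{-\zeta_i}\mid\mathcal F_{\sigma_i}]\le\e^{-c_A\mu/2}$ on $\{\sigma_i<\infty\}$, where $(\mathcal F_t)$ is the natural filtration. Therefore
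\[
\E_n\big[\e^{-(\zeta_1+\dots+\zeta_L)};\,\sigma_L<\infty\big]\le\e^{-c_A\mu T/16}.
\]
Markov's inequality gives the claim with $c=c_A/32$.
\end{proof}

\section{The correlation relation along a single path}\label{sec-corr}

\subsection{Expansion of the empirical matrix}

The next proposition is a pathwise and higher-order version of the correlation relation of \cite[Theorem 1.1]{ccmm}. It identifies the leading bias of $\Aemp$. The proof uses the classical method of perturbed test functions.

\begin{proposition}\label{prop-exp}
Suppose that $X(x^*+z)=M^*z+F(z)+\cO(|z|^\beta)$, where $F$ is a homogeneous polynomial map of degree $k\ge2$, possibly zero, and $k\le\beta\le k+1$. Let $\tau$ range in a compact subset of $(0,\infty)$. If $T\ge C(u+\Delta_n)$, then whp
\[
\Big\|\Aemp-\exp\Big(\tau\big(M^*+K^{-\frac{k-1}2}\gamma(DF)\big)\Big)\Big\|\le C\big(\varepsilon+K^{-\frac{\beta-1}2}\big).
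\]
\end{proposition}

\begin{proof}
Put $\kappa=K^{-(k-1)/2}$, $\delta=\varepsilon+K^{-(\beta-1)/2}$ and $T'=T-\tau\ge T/2$. Note that $\kappa^2\le\kappa K^{-1/2}=K^{-k/2}\le\delta$. All random bounds below hold whp.

\smallskip\noindent\textbf{Step 1: centering.} Let
\[
C_\tau=\frac1{T'}\int_0^{T'}Y_{t+\tau}Y_t^\tr\dd t,\qquad C_0=\frac1{T'}\int_0^{T'}Y_tY_t^\tr\dd t .
\]
By \eqref{integral}, the integrals of $w(Y_t)^2$ over $[0,\tau]$ and $[T',T]$ are at most $CT\varepsilon$. Hence the averages of $Y_t$, or of $Y_tY_t^\tr$, over $[0,T]$, $[0,T']$ and $[\tau,T]$ differ by $\cO(\varepsilon)$. Lemma \ref{lem-mean} gives $|\overline Y|^2\le C\delta$. Using also Lemma \ref{lem-poly} with $q=2$, we get
\begin{equation}\label{centering}
\frac{S^C(\tau)}K=C_\tau+\cO(\delta),\qquad \frac{S^C(0)}K=C_0+\cO(\delta),\qquad C_0=\Sigma+\cO\big(\varepsilon+K^{-1/2}\big).
\end{equation}

\smallskip\noindent\textbf{Step 2: a corrected predictor.} For $0\le a\le\tau$ define
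\[
f_1(a,\cdot)=\int_0^a\e^{(a-r)\ou}\big(\e^{rM^*}F\big)\dd r,\qquad f(a,y)=\e^{aM^*}y+\kappa f_1(a,y),
\]
where $\ou$ acts on each component. Then $f_1$ is a polynomial of degree at most $k$ in $y$, and $\partial_af_1=\ou f_1+\e^{aM^*}F$. Consequently
\[
(\gen-\partial_a)f=\e^{aM^*}\big(\sqrt KX(x)-M^*y-\kappa F(y)\big)+\kappa(\gen-\ou)f_1 .
\]
By the hypothesis, \eqref{gen-error} and $w\le C\sqrt K$,
\begin{equation}\label{residual}
|(\gen-\partial_a)f|\le CK^{(1-\beta)/2}w^\beta,\qquad |\nabla_\xi f|\le CK^{-1/2}.
\end{equation}
It\^o's formula for $r\mapsto f(t+\tau-r,Y_r)$ reads
\begin{align*}
Y_{t+\tau}=f(\tau,Y_t)&+\int_t^{t+\tau}(\gen-\partial_a)f(t+\tau-r,Y_r)\dd r\\
&+\sum_\xi\int_{(t,t+\tau]}\nabla_\xi f(t+\tau-r,Y_{r-})\dd\widetilde J_\xi(r).
\end{align*}
We multiply by $Y_t^\tr$ and integrate over $t\in[0,T']$. By \eqref{residual}, Young's inequality and \eqref{basic}, the second term contributes at most $C\int_0^T\Phi_{\beta+1}(Y_t)\dd t\le CT\delta$. By Fubini's theorem, applied path by path, the third term contributes $\sum_\xi\int_0^T\Theta_\xi\dd\widetilde J_\xi$, where
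\[
\Theta_\xi(r)=\int_{(r-\tau)_+}^{r\wedge T'}\nabla_\xi f(t+\tau-r,Y_{r-})\,Y_t^\tr\dd t .
\]
This process is predictable, and $\|\Theta_\xi(r)\|\le CK^{-1/2}\int_{(r-\tau)_+}^r|Y_t|\dd t\le C$. The bracket is thus at most $C\int_0^T|Y_t|^2\dd t\le CT$, and \eqref{bern} bounds the contribution by $C\sqrt{uT}$. Finally we apply Lemma \ref{lem-poly} to $f_1(\tau,y)y^\tr$ with $q=k+1$, for which $K^{1-q/2}=\kappa$. We obtain
\begin{equation}\label{Ctau}
C_\tau=\e^{\tau M^*}C_0+\kappa\,\gamma\big(f_1(\tau,y)y^\tr\big)+\cO(\delta).
\end{equation}

\smallskip\noindent\textbf{Step 3: the bias.} Let $G(a)=\gamma(D_yf_1(a,\cdot))$. Gaussian integration by parts gives $\gamma(f_1(\tau,y)y^\tr)=G(\tau)\Sigma$. The matrix $\Sigma$ is invertible, and $\varepsilon$ is small if the constant in the condition on $T$ is large. So \eqref{centering} and \eqref{Ctau} yield
\[
\Aemp=\e^{\tau M^*}+\kappa\,G(\tau)+\cO(\delta).
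\]
From $D(\ou f_1)=\ou(Df_1)+(Df_1)M^*$ and the invariance of $\gamma$, we find $G'(a)=G(a)M^*+\e^{aM^*}\gamma(DF)$, with $G(0)=0$. Hence
\[
G(\tau)=\int_0^\tau\e^{aM^*}\gamma(DF)\,\e^{(\tau-a)M^*}\dd a .
\]
By Duhamel's formula, $\exp\big(\tau(M^*+\kappa\gamma(DF))\big)=\e^{\tau M^*}+\kappa G(\tau)+\cO(\kappa^2)$, which proves the proposition.
\end{proof}

\subsection{Proof of Theorem \ref{thm-emp}}

Apply Proposition \ref{prop-exp} with $k=2$ and $\beta=s\wedge3$. We take $F=0$ if $s=2$, and otherwise $F$ is the quadratic term of the Taylor expansion of $X$. In both cases $DF$ is linear in $z$, so $\gamma(DF)=0$. This gives the bound on $\Aemp$. The bound on $\remp$ follows from Lemma \ref{lem-spec}(i).\qed

\subsection{Proof of the expansion in the example}\label{proof-example}

Here $k=3$, $\beta=4$ and $\gamma(DF)=3\Sigma_{11}e_de_1^\tr$. With $T=K^5$ and $u=\log K+C$ we have $\varepsilon\le K^{-3/2}$. The principal logarithm is smooth near $\e^{\tau M^*}$. So Proposition \ref{prop-exp} gives $\Aemp=\e^{\tau M}$ with
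\[
M=M^*+\theta^de_de_1^\tr+\cO(K^{-3/2}),\qquad \theta=(3\Sigma_{11}/K)^{1/d}.
\]
Let $\Lambda=\operatorname{diag}(1,\theta,\dots,\theta^{d-1})$. Then $\theta^{-1}\Lambda^{-1}(M+\mathrm{Id})\Lambda$ differs by $\cO(K^{-1/2})$ from a cyclic permutation matrix. The eigenvalues of the latter are the $d$-th roots of unity, and they are simple. Thus $\alpha(M)=-1+\theta(1+\cO(K^{-1/2}))$, which is \eqref{ex}.\qed

\section{Error estimates for the local regression}\label{sec-reg}

\subsection{A bound for a given window}

\begin{proposition}\label{prop-reg}
Let $H$ be an integer with $p\le H\le2\sqrt K$, and put
\[
\eta=\frac H{\sqrt K},\qquad h=\frac HK,\qquad \nu=\sqrt{\frac u{T\eta^{d+2}}} .
\]
There are $c,C>0$, independent of $H$, such that if $\nu\le c$ and $T\ge C\log(2+\Delta_n)$, then whp
\[
\big\|\widehat M(T,H)-M^*\big\|\le C\big(\nu+h^{s-1}\big).
\]
If $X$ is a polynomial of degree at most $p$ near $x^*$, the term $h^{s-1}$ can be omitted.
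\end{proposition}

\begin{proof}
Since $\eta\le2$, the ratios $T/u$ and $T\eta^d/u$ are as large as we wish when $\nu$ is small enough.

\smallskip\noindent\textbf{Step 1: the center.} By Proposition \ref{prop-mom}, whp we have $x_t\in U$ and $|Y_t|^2\le Cu$ at the times $t=T/3$ and $t=2T/3$. Apply Lemma \ref{lem-mean} with $k=2$ on $[T/3,2T/3]$. Whp the average of $Y$ over this interval has norm at most $C(\sqrt{u/T}+K^{-1/2})\le C\eta$. Hence the point
\[
z^*=(Kx^*-\widehat n)/H
\]
satisfies $|z^*|\le C_1$ for a constant $C_1$. From now on we condition on $\mathcal F_{2T/3}$ and assume these bounds. Then $\widehat n$ is fixed. Since $Y_t=\eta(z_t-z^*)$, the window $\{z_t\in[-1,1]^d\}$ is contained in $\{|Y_t|\le C\eta\}$.

\smallskip\noindent\textbf{Step 2: the design.} We claim that whp
\begin{equation}\label{design}
\int_{2T/3}^T\un_{\{z_t\in[-1,1]^d\}}\dd t\le CT\eta^d,\qquad \Gamma\ge c\,T\eta^d\,\mathrm{Id}.
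\end{equation}
The first bound follows from Lemma \ref{lem-occ-up}. For the second, let $v$ be a unit vector. The points $i\lfloor H/p\rfloor/H$, $0\le i\le p$, lie in $[0,1]$ and are at least $1/(2p)$ apart. Lagrange interpolation on their $d$-fold product shows that $|\langle v,\phi\rangle|\ge2c_1$ at some point of $H^{-1}\Z^d\cap[-1,1]^d$, where $c_1>0$ depends only on $p$ and $d$.

Tile $[-1,1]^d$ by $L^d$ closed cubes of side $2/L$, with $L=L(p,d)$ so large that $\phi$ varies by at most $c_1$ on each. Then $|\langle v,\phi\rangle|\ge c_1$ on some cube which meets $H^{-1}\Z^d$. Any cube meeting this lattice contains at least $\max(1,2H/L-1)^d\ge(H/L)^d$ of its points. We apply Lemma \ref{lem-occ-low} to the corresponding sets of sites. There are at most $L^d$ of them, and each has $\mu\ge(\eta/L)^d$. Since $T\eta^d/u$ is large, whp each of them is occupied during a time at least $cT\eta^d$. On this event $\langle v,\Gamma v\rangle\ge c_1^2cT\eta^d$ for all unit vectors $v$, which proves \eqref{design}.

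\smallskip\noindent\textbf{Step 3: the fitted polynomial.} We have
\[
\mathrm dz_t=V(z_t)\dd t+\frac1H\sum_\xi\xi\dd\widetilde J_\xi(t),\qquad V(z)=\frac1hX\big(x^*+h(z-z^*)\big).
\]
Write the Taylor polynomial of degree $p$ of $V$ at $z^*$ as $P^*=\Pi\phi$, where $\Pi$ is a matrix. Then $P^*(z^*)=0$ and $DP^*(z^*)=M^*$. On bounded sets, $\|D^2P^*\|\le Ch$ and $|V-P^*|\le Ch^{s-1}$. In the polynomial case $V=P^*$ on these sets. By the definition of $\Psi$,
\[
\Psi-\Pi\,\Gamma=\int_{2T/3}^T(V-P^*)(z_t)\,\phi_t^\tr\dd t+\frac1H\sum_\xi\int_{(2T/3,T]}\xi\,\phi_{t-}^\tr\dd\widetilde J_\xi(t).
\]
On the event \eqref{design}, the first term is $\cO(h^{s-1}T\eta^d)$. The second term has jumps $\cO(1/H)$, and its bracket is at most $CKH^{-2}T\eta^d=CT\eta^{d-2}$. By \eqref{bern}, it is whp bounded by
\[
C\Big(\sqrt{uT\eta^{d-2}}+\frac uH\Big)=CT\eta^d\Big(\nu+\frac{\nu^2\eta^2}H\Big)\le CT\eta^d\nu .
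\]
Put $\delta=\nu+h^{s-1}$, or $\delta=\nu$ in the polynomial case. Multiplying by $\Gamma^{-1}$, we see that the coefficients of $\widehat P-P^*$ are $\cO(\delta)$.

\smallskip\noindent\textbf{Step 4: its zero.} On the ball $\mathcal B=\{|z-z^*|\le2C_1+1\}$ we have $\|D\widehat P-M^*\|\le C(\delta+h)$, and moreover $|\widehat P(z^*)|\le C\delta$. For $\nu$ small and $K$ large, the map $z\mapsto z-(M^*)^{-1}\widehat P(z)$ is therefore a contraction of $\mathcal B$ into itself, with ratio $1/2$. So $\widehat P$ has exactly one zero in $\mathcal B$, at distance at most $C\delta<1$ from $z^*$. Its norm is less than $C_1+1$, while the points outside $\mathcal B$ have norm greater than $C_1+1$. This zero is thus $\widehat z$, and
\[
\|D\widehat P(\widehat z)-M^*\|\le\|D(\widehat P-P^*)(\widehat z)\|+\|DP^*(\widehat z)-DP^*(z^*)\|\le C\delta .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm-upper}}

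Take $S,\eta_0,H$ as in \eqref{tuning}, and let $R=R_s(K,T/u)=R_s(K,S)$. The duration $uS$ used by the estimator is at most polynomial in $K$. It still satisfies $uS\ge C(u+\log(1+\Delta_n))$, because $\Delta_n\le CK$. We have $\eta_0\le\eta\le(p+1)\eta_0$ and $\eta\le2$. By \eqref{balance}, it follows that $\nu\le R$ and $h^{s-1}\le CR$. Moreover $R\le S^{-1/2}\vee K^{-1/2}$ is small. Proposition \ref{prop-reg}, applied with this window and with $u+\log C$ in place of $u$, gives the bound on $\widehat M$. The bound on $\widehat\rho$ follows from Lemma \ref{lem-spec}(i).

We turn to uniformity. The constants in the bound on $\widehat M$ depend on the model only through the following data:
\begin{itemize}
\item the matrix $Q$ and the radius $r_0$ for which \eqref{drift} holds on $U$, which also bound $\|(M^*)^{-1}\|$;
\item a lower bound on the rates and an upper bound on the $C^s$ norm of $X$, both on $U$;
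\item the time $t_1$, the set $\cC'$, and bounds on the rates and their Lipschitz constants on $\cC'$.
\end{itemize}
Let $g\in\cN(\delta_0)$ with $\delta_0$ small. By \eqref{mono}, $2\langle Qz,D(X+g)(x)z\rangle\le-|z|^2$ on $U_2$. So $X+g$ has at most one zero in $U_2$, and the contraction argument of Step 4 provides one, $x_g^*$, at distance $\cO(\delta_0)$ from $x^*$. Inequality \eqref{drift} holds for $X+g$ on the translate of $U$ centered at $x^*_g$. By Gronwall's lemma, the two flows issued from $\cC$ differ by $\cO(\delta_0)$ up to time $t_1$. All the data above can therefore be chosen independently of $g$. Thus $\|\widehat M-M_g^*\|\le CR$ with $\PP^g_n$-probability at least $1-\e^{-u}$.

If $\|M_g^*-M^*\|\le R$, Lemma \ref{lem-spec}(i) shows that $\widehat\rho$ and $\rho^*_g$ are both within $CR^{1/m}$ of $\rho^*$. If the dominant eigenvalues are simple, then near $M^*$ the function $\alpha$ is a maximum of finitely many smooth functions. It is then Lipschitz, and $|\widehat\rho-\rho_g^*|\le CR$ for every $g\in\cN(\delta_0)$.\qed

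\section{The lower bound: proof of Theorem \ref{thm-lower}}\label{sec-lower}

We use Le Cam's two-point method in the following form \cite[Theorem 2.2]{tsybakov}. If $P,P'$ are probability measures with relative entropy $\mathrm{KL}(P,P')$, then for every event $\Omega$,
\begin{equation}\label{BH}
\max\{P(\Omega^c),P'(\Omega)\}\ge\tfrac14\,\e^{-\mathrm{KL}(P,P')}.
\end{equation}
Let $S=T/u$, let $E$ be the matrix of Lemma \ref{lem-spec}(ii), and let $a\in(0,1/4)$ be a small constant depending on $\delta_0$, with $a\|E\|\le1$. We will construct $g\in\cN(\delta_0)$ such that
\begin{equation}\label{goal}
M_g^*=M^*+aRE,\qquad \mathrm{KL}(\PP_n,\PP^g_n)\le u/4,
\end{equation}
where the laws are restricted to $[0,T]$.

This implies the theorem. Indeed, $\rho^*_g\le\rho^*-(aR)^{1/m}$. On the event $\Omega=\{|\widetilde\rho-\rho^*|<\frac12(aR)^{1/m}\}$ we thus have $|\widetilde\rho-\rho^*_g|\ge\frac12(aR)^{1/m}$. We conclude by \eqref{BH}, since $\frac14\e^{-u/4}>\e^{-u}$ for $u\ge2$.

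Fix a smooth function $\chi:\R^d\to[0,1]$, equal to $1$ on $[-3/4,3/4]^d$ and supported in $(-1,1)^d$.

\subsection{The first two regimes}

Let $S\le S_{\max}$. Choose $r_1\in(0,1]$ such that $x^*+[-r_1,r_1]^d$ lies in the interior of $U$, and put
\[
h=r_1R^{1/(s-1)},\qquad g(x)=aR\,\chi\Big(\frac{x-x^*}h\Big)E(x-x^*).
\]
By scaling, $\|g\|_{C^s}\le CaRh^{1-s}\le Ca\le\delta_0$. The fixed point is unchanged and $M_g^*=M^*+aRE$. The two models differ at finitely many sites, where all the rates $B_j$ and $B_j+g_j$ are bounded below. Girsanov's formula gives
\begin{align}
\mathrm{KL}(\PP_n,\PP_n^g)&=K\sum_j\E_n\int_0^T\Big(B_j\log\frac{B_j}{B_j+g_j}+g_j\Big)(x_t)\dd t\nonumber\\
&\le Ca^2R^2\,\E_n\int_0^T|Y_t|^2\,\un_{\{x_t-x^*\in[-h,h]^d\}}\dd t .\label{KL}
\end{align}

Suppose that $S\le K^{s-1}$, so that $R^2=u/T$. Let $f=w^2\wedge(1+Kr_0^2)$. In the interior of $U$ we have $\gen f\le\gen w^2\le C-c|y|^2$, by Lemma \ref{lem-lyap}. Elsewhere $f$ is maximal, so $\gen f\le0$. By Dynkin's formula, the expectation in \eqref{KL} is at most $C(T+1+\Delta_n\wedge K)\le CT$. Hence the relative entropy is at most $Ca^2u$.

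Suppose that $K^{s-1}\le S\le S_{\max}$. By \eqref{balance}, $h=r_1\eta_0/\sqrt K$, so the indicator in \eqref{KL} forces $|Y_t|\le\sqrt d\,\eta_0$. Lemma \ref{lem-occ-up} and \eqref{balance} give
\[
\mathrm{KL}(\PP_n,\PP_n^g)\le Ca^2R^2\eta_0^2\,(1+T\eta_0^d)\le Ca^2(1+u).
\]
In both cases \eqref{goal} holds for $a$ small.

\subsection{The lattice regime}

Let $S>S_{\max}$, so that $R=K^{-(s-1)}\le1/K$. We construct $g$ vanishing on $K^{-1}\Z^d$. The point $x^*$ may be arbitrarily close to this lattice, so we let the fixed point move. Choose $\bar x\in K^{-1}\Z^d$ with $K(x^*-\bar x)\in[-1/2,1/2]^d$. For $|z|\le aR$ put
\[
G(z)=M^*+aRE-DX(x^*+z),\qquad \Lambda(z)=X(x^*+z)+G(z)(x^*+z-\bar x).
\]
Then $\|G(z)\|\le CaR$ and $|\Lambda(z)-M^*z|\le CaR/K$. For $K$ large, the continuous map $z\mapsto z-(M^*)^{-1}\Lambda(z)$ sends the ball $\{|z|\le aR\}$ into itself. By Brouwer's theorem, $\Lambda$ has a zero $z_0$ in this ball. Define
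\[
g(x)=\chi\big(K(x-\bar x)\big)\,G(z_0)(x-\bar x).
\]
This map is supported in $U$, and $\|g\|_{C^s}\le CaRK^{s-1}=Ca\le\delta_0$. As $K|z_0|\le a<1/4$, the cutoff equals $1$ near $x^*+z_0$. Hence $x_g^*=x^*+z_0$ and $M_g^*=M^*+aRE$. Finally, $g$ vanishes at $\bar x$ and at every other point of $K^{-1}\Z^d$. Thus $\PP_n^g=\PP_n$, and \eqref{goal} holds. Theorem \ref{thm-lower} is proved.\qed

\appendix

\section{Perturbation of the dominant eigenvalues}\label{app}

The following facts are classical, see for instance \cite[Chapter II]{kato}.

\begin{lemma}\label{lem-spec}
\begin{enumerate}[(i)]
\item Let $\tau$ range in a compact subset of $(0,\infty)$. For every matrix $W$ of small enough norm,
\[
|\alpha(M^*+W)+\rho^*|+\big|\tau^{-1}\log\operatorname{spr}(\e^{\tau M^*}+W)+\rho^*\big|\le C\|W\|^{1/m}.
\]
\item There is a real matrix $E$ such that $\alpha(M^*+tE)\ge-\rho^*+t^{1/m}$ for all $t\ge0$.
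\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\mu_i$ be the eigenvalues of $M^*$, and let $m_i$ be the size of the largest Jordan block of $\mu_i$. For bounded $\zeta\in\mathbb C$, the Jordan form gives $\|(\zeta-M^*)^{-1}\|\le C\max_i|\zeta-\mu_i|^{-m_i}$. By the Neumann series, the spectrum of $M^*+tW$, $0\le t\le1$, lies in the union of the closed discs with centers $\mu_i$ and radii $(C\|W\|)^{1/m_i}$. For small $W$, the discs of the dominant eigenvalues lie strictly to the right of the others. By continuity in $t$, their union contains an eigenvalue of $M^*+W$. This bounds the first term. For the second, the same resolvent bound holds for $\e^{\tau M^*}$ with centers $\e^{\tau\mu_i}$, uniformly in $\tau$, and we argue with moduli in place of real parts.

(ii) Choose a Jordan basis of $M^*$ in which the chains of real eigenvalues are real and the other chains come in conjugate pairs. Let $v_1,\dots,v_m$ be a chain of a dominant eigenvalue $\mu$, so that $M^*v_1=\mu v_1$ and $M^*v_i=\mu v_i+v_{i-1}$ for $i\ge2$. Set $Ev_1=v_m$ and $E\bar v_1=\bar v_m$, and let $E$ vanish on the other basis vectors. Then $E$ is real. The span of the chain is invariant under $M^*+tE$, whose characteristic polynomial there is $(\zeta-\mu)^m-t$. So $\mu+t^{1/m}$ is an eigenvalue.
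\end{proof}

\end{document}
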